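\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{cite,amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\bB}{\mathbf B}
\newcommand{\E}{\mathbb E}
\newcommand{\bbP}{\mathbb P}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\allowdisplaybreaks
\title{The Maximum Size of Random Access Codes\\ to Within a Constant Factor}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Consider the Random Access Channel (RAC) of Yavas, Kostina, and Effros, in which an unknown number $k$ of transmitters share one codebook and the receiver must decode at a time $n_k$ that depends on $k$. Those authors prove an achievability bound with third-order term $-\frac12\log n_k$, using common randomness. This paper determines the logarithm of the maximum codebook size up to an additive constant. The result holds for any fixed number of transmitters and all error probabilities below $\frac12$. It covers noisy finite-input RACs that have a nondegenerate optimal input distribution common to all $k$ and whose output gives an unbiased estimate of the type of the inputs. The optimal third-order term is $0$ for singular channels, such as the adder-erasure RAC, and $+\frac12\log n_k$ otherwise. A single deterministic code attains it for all $k$. The central result is the converse. The sharpest prior converse for discrete multiple access channels treats two transmitters and has remainder $o(\sqrt n)$.
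\end{abstract}

\section{Introduction}
A receiver that serves many sporadically active devices does not know how many of them are transmitting. Since their messages are often short, capacity alone says little about how long it must listen. For a single transmitter, the answer is known very precisely. Under regularity conditions, the logarithm of the largest codebook size at blocklength $n$ and error probability $\epsilon$ is $nC-\sqrt{nV}Q^{-1}(\epsilon)+\kappa\log n+O(1)$. Here $\kappa=\frac12$ for nonsingular channels \cite{ppv,thesis,tt}, and $\kappa=0$ for symmetric singular channels \cite{aw}.

Building on Polyanskiy's model with identical encoders \cite{pol17}, Yavas, Kostina, and Effros \cite{yke} introduce the Random Access Channel (RAC) and a rateless code for it. Their main theorem \cite[Th.~1]{yke} shows that $M$ messages can be supported if
\begin{align}
k\log M\le n_kI_k-\sqrt{n_kV_k}\,Q^{-1}(\epsilon_k)-\tfrac12\log n_k+O(1) \label{eq:yke}
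\end{align}
for every number $k$ of active transmitters. They leave open both the converse and the question of whether common randomness is needed.

\subsection{Our Contributions and Related Works}
For a class of RACs that includes the adder-erasure channel, the main example in \cite{yke}, we replace \eqref{eq:yke} by a condition that is necessary and sufficient up to the $O(1)$ term.

Our achievability proof uses established methods. The term $+\frac12\log n$ is known to be achievable on nonsingular discrete multiple access channels (MACs) \cite{le} and on the Gaussian MAC and RAC \cite{ykeG}. The corresponding decoder for nonsingular RACs is described in \cite[Sec.~V-A]{yke}, where it is noted that this refinement does not cover the adder-erasure RAC. We include singular channels and remove the common randomness. Chen \textit{et al.} \cite{cek} remove common randomness from the analogous source coding problem.

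The converse is our main contribution. For discrete MACs under the average error criterion, Ahlswede \cite{ahl} bounds the excess over $n$ times the capacity by $O(\sqrt n\log n)$, and Kosut \cite{kosut} improves this to $O(\sqrt n)$. Tan \cite{tan1,tan2} finds exact second-order terms for the two-transmitter Gaussian MAC. The closest work to ours is that of Yavas and Tan \cite{yt}. They determine the second-order term, with remainder $o(\sqrt n)$, for a broad class of two-transmitter discrete MACs that includes noisy adder channels.

Our proof shares three ideas with \cite{yt}: partitioning the codebook into cells with sub-Gaussian projections, adapting the auxiliary output distribution to the cells, and passing from output correlations to input correlations. The fact that good codes have nearly memoryless outputs is studied in \cite{pv}. To reach remainder $O(1)$, we use a partition whose cost is offset, up to a constant, by a loss in mutual information. We then use identical encoding to bound the correlations of \emph{every} order within a cell. These bounds give a Berry-Esseen theorem with the optimal rate $n^{-1/2}$ for the information density of a good code restricted to cells.

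\subsection{Paper Organization}
Section~\ref{sec:setup} gives the model, and Section~\ref{sec:main} states the results. Sections~\ref{sec:ach} and~\ref{sec:conv} prove achievability and the converse. Section~\ref{sec:disc} examines two of the assumptions, and Section~\ref{sec:end} lists the cases that remain open.

\section{Problem Setup}\label{sec:setup}
Logarithms are natural, $[k]=\{1,\dots,k\}$, and $a^+=\max\{a,0\}$. The standard Gaussian distribution function is $\Phi=1-Q$. The Euclidean and Frobenius norms are $\|\cdot\|$ and $\|\cdot\|_F$. The input alphabet $\cX$ is finite, with $|\cX|\ge2$. Distributions on $\cX$ are vectors in $\mathbb R^{\cX}$, and $\mathbf e_x$ is the point mass at $x$. A distribution written in place of an argument of a function means that the argument is averaged. The letters $c$ and $C$ denote positive constants that may change from line to line and never depend on the blocklength or the code.

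\subsection{Channel and Code Definitions}
A RAC \cite{yke} is a family of memoryless MACs $P_{Y_k|X_{[k]}}$, $0\le k\le K<\infty$. The output alphabets $\cY_k\subseteq\cY_K$ can be abstract. Each MAC is invariant to permutations of its inputs. The $k$-transmitter MAC is obtained from the $K$-transmitter MAC by setting $K-k$ inputs to a silence symbol $0\in\cX$.

\begin{definition}[{\cite[Def.~1]{yke}}]
Let $n_0<\dots<n_K$. An $(M,\{(n_k,\epsilon_k)\}_{k=0}^K)$ code consists of common randomness $U$, one encoder $\mathsf f(U,\cdot)\colon[M]\to\cX^{n_K}$ used by all transmitters, and decoders $\mathsf g_k(U,\cdot)$. Decoder $\mathsf g_k$ maps $n_k$ outputs to a list of $k$ messages or to an erasure. If $k$ transmitters send independent uniform messages $W_1,\dots,W_k$, then with probability at least $1-\epsilon_k$, decoders $\mathsf g_0,\dots,\mathsf g_{k-1}$ erase and $\mathsf g_k$ outputs these messages in some order.
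\end{definition}

We denote the largest such $M$ by $M^*$. A code is \emph{deterministic} if $U$ is constant.

\subsection{Information Density Definitions}
Fix a distribution $P_X$ with full support on $\cX$. Let $X_1,\dots,X_k$ be i.i.d.\ $P_X$, with output $Y_k\sim P_{Y_k}$, and define
\begin{align*}
\imath_k(x_{[k]};y)=\log\frac{dP_{Y_k|X_{[k]}=x_{[k]}}}{dP_{Y_k}}(y).
\end{align*}
The conditional density $\imath_k(x_{\mathcal S};y|x_{\mathcal S^c})$ has $P_{Y_k|X_{\mathcal S^c}=x_{\mathcal S^c}}$ in the denominator. Both extend additively to sequences. Given any input, both are bounded above and fall below $-a$ with probability at most $e^{-a}$, so all their moments are finite.

Let $I_k$ and $V_k$ be the mean and variance of $\imath_k(X_{[k]};Y_k)$. The $k$-transmitter MAC is \emph{singular} if this random variable is almost surely a function of $Y_k$. Set $\kappa_k=0$ in that case and $\kappa_k=\frac12$ otherwise, and let
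\begin{align}
\Psi_k(n,\epsilon)=nI_k-\sqrt{nV_k}\,Q^{-1}(\epsilon)+\kappa_k\log n.
\end{align}
Finally, $J_k(p_1,\dots,p_k)$ denotes $I(X_{[k]};Y_k)$ under independent inputs $X_j\sim p_j$.

\subsection{Assumptions on the Channel and the Input Distribution}
The \emph{type estimation} assumption states that some bounded $\phi\colon\cY_k\to\mathbb R^{\cX}$ satisfies
\begin{align}
\E[\phi(Y_k)|X_{[k]}=x_{[k]}]=\sum_{j=1}^k\mathbf e_{x_j}\quad\text{for all }x_{[k]}. \label{eq:type}
\end{align}
It holds whenever distinct multisets of inputs give linearly independent output distributions. If it holds for $k=K$, then it holds for all $k\le K$. In that case $P_{Y_0},\dots,P_{Y_K}$ are also distinct, because they give the function $\phi$ for $K$ the distinct means $kP_X+(K-k)\mathbf e_0$.

The \emph{noise} assumption states that
\begin{align}
\E\big[\Var[\imath_k(X_{[k]};Y_k)|X_{[k]}]\big]>0. \label{eq:noise}
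\end{align}
The \emph{optimality} assumption states that $P_X$ achieves the sum-rate capacity uniquely and nondegenerately, that is,
\begin{align}
J_k(p_1,\dots,p_k)\le I_k-c\sum_{j=1}^k\|p_j-P_X\|^2\quad\text{for all }p_1,\dots,p_k. \label{eq:opt}
\end{align}
For small error probabilities, we need only the weaker \emph{symmetric optimality} assumption
\begin{align}
J_k(p,\dots,p)\le I_k-c\|p-P_X\|^2\quad\text{for all }p. \label{eq:sym}
\end{align}

The next two lemmas are proved in Appendix~\ref{app:lem}. The first gives the conclusion of \cite[Lemma~2]{yke} without the interference assumption made there.

\begin{lemma}\label{lem:int}
If $I_k>0$, then $I(X_{\mathcal S};Y_k|X_{\mathcal S^c})>\frac{|\mathcal S|}{k}I_k$ for every nonempty $\mathcal S\subsetneq[k]$.
\end{lemma}

\begin{lemma}\label{lem:J}
Assume \eqref{eq:type} and \eqref{eq:sym}. Write $a_j=\|p_j-P_X\|^2$ and $J_k=J_k(p_1,\dots,p_k)$. Then
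\begin{enumerate}
\item[(a)] $\E[\imath_k(X_{[k]};Y_k)|X_j=x]=I_k$ for all $j$ and $x$;
\item[(b)] $|J_k-I_k|\le C\sum_ja_j$ and $J_k-I_k\le-ca_1+C\sum_{j\ge2}a_j$;
\item[(c)] if $p_1,\dots,p_k$ are random, i.i.d., and take finitely many values, then $\E J_k\le I_k-c\,\E a_1$.
\end{enumerate}
\end{lemma}

\section{Main Result}\label{sec:main}
\subsection{The Maximum Codebook Size}
\begin{theorem}\label{thm:main}
Suppose that \eqref{eq:type}, \eqref{eq:noise}, and \eqref{eq:opt} hold for all $k\in[K]$. Fix $\epsilon_0\in(0,1)$ and $\epsilon_1,\dots,\epsilon_K\in(0,\frac12)$. There is a constant $c_0$ such that, as $n_1\to\infty$,
\begin{align}
\log M^*=\min_{k\in[K]}\frac1k\Big(n_kI_k-\sqrt{n_kV_k}\,Q^{-1}(\epsilon_k)+\kappa_k\log n_k\Big)+O(1), \label{eq:main}
\end{align}
uniformly over $c_0\log n_1\le n_0<n_1<\dots<n_K$. Deterministic codes achieve \eqref{eq:main}. If \eqref{eq:opt} is weakened to \eqref{eq:sym}, the same conclusions hold for $\epsilon_1,\dots,\epsilon_K\in(0,\epsilon^*)$, where $\epsilon^*>0$ depends only on the channel.
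\end{theorem}

Theorem~\ref{thm:main} follows at once from the next two results.

\begin{theorem}[Achievability]\label{thm:ach}
Suppose that $P_{Y_0},\dots,P_{Y_K}$ are distinct and $V_1,\dots,V_K>0$. Fix $\epsilon_0,\dots,\epsilon_K\in(0,1)$. There are constants $c_0$ and $C_0$ such that, for $n_1$ large and $n_0\ge c_0\log n_1$, a deterministic code exists whose size is the largest $M$ satisfying
\begin{align}
k\log M\le\Psi_k(n_k,\epsilon_k)-C_0\quad\text{for all }k\in[K]. \label{eq:ach}
\end{align}
\end{theorem}

\begin{theorem}[Converse]\label{thm:conv}
Fix $k\ge1$ and assume \eqref{eq:type} and \eqref{eq:noise}. Assume either \eqref{eq:opt} and $0<\epsilon_k<\frac12$, or \eqref{eq:sym} and $0<\epsilon_k<\epsilon^*$, where $\epsilon^*>0$ depends only on the channel. Then every code satisfies
\begin{align}
k\log M\le\Psi_k(n_k,\epsilon_k)+O(1), \label{eq:conv}
\end{align}
even if $k$ is known in advance to the transmitters and the receiver.
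\end{theorem}

\subsection{Comparison With Existing Results}
For these channels, the first two terms of \eqref{eq:yke} are optimal. Its third term falls short of the optimum by exactly $\frac12\log n_k$ in the singular case and $\log n_k$ otherwise. With identical encoders, neither advance knowledge of $k$ nor common randomness is worth more than a constant number of nats.

Compared with \cite{yt}, Theorem~\ref{thm:conv} reduces the remainder from $o(\sqrt n)$ to $O(1)$ and allows any number of transmitters and abstract outputs. It does not contain the results of \cite{yt}, which allow distinct encoders, weighted sum rates, and all $\epsilon\in(0,1)$.

\subsection{Two Example RACs}
In both examples, $\cX=\{0,1\}$, $P_X$ is equiprobable, and $K$ is arbitrary. Appendix~\ref{app:ex} verifies the assumptions of Theorem~\ref{thm:main}.

\begin{example}\label{ex:1}
The adder-erasure RAC outputs $\sum_jX_j$ with probability $1-\delta$ and an erasure with probability $\delta\in(0,1)$. It is singular, so \eqref{eq:main} holds with no logarithmic term.
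\end{example}

\begin{example}\label{ex:2}
Let $Y_k=\sum_jX_j+Z$, where $Z\sim\mathrm{Binom}(r,\frac12)$ is independent noise and $r\ge2$. Then \eqref{eq:main} holds with $\kappa_k=\frac12$ for all $k$.
\end{example}

\section{The RAC Code and Its Performance}\label{sec:ach}
We use the following consequence of \cite[Lemma~47]{ppv}. Let $Z$ be a sum of $n$ independent random variables with uniformly bounded third absolute moments, and suppose that $\Var[Z]\ge cn$. Then
\begin{align}
\E[e^{-Z}1\{Z\ge a\}]\le Ce^{-a}/\sqrt n\quad\text{for all }a\in\mathbb R. \label{eq:47}
\end{align}

\subsection{Code Design}
\noindent{\bf Encoder Design:} Draw $M$ codewords with i.i.d.\ $P_X$ symbols. We fix one realization below.

\noindent{\bf Decoder Design:} Fix a finite partition of $\cY_K$ on which $P_{Y_0},\dots,P_{Y_K}$ differ. At time $n_t$, the decoder finds which of these distributions is closest to the empirical output distribution on that partition. It erases unless the answer is $P_{Y_t}$. In that case, it outputs $t$ distinct messages that maximize $\imath_t$.

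The size in Theorem~\ref{thm:ach} satisfies $cn_1\le\log M\le Cn_1$. For a large constant $L$, \eqref{eq:ach} therefore remains true if decoder $\mathsf g_k$ uses only the first $\min\{n_k,Ln_1\}$ outputs. We may thus assume in the analysis that $n_1\le n_k\le Ln_1$ for $k\ge1$.

\subsection{Proof of Theorem~\ref{thm:ach}}
When $k$ distinct messages are sent, the outputs are i.i.d.\ $P_{Y_k}$ on average over the codebook. By Hoeffding's inequality, some estimate of $k$ is wrong with probability at most $Ce^{-cn_0}$. This is at most $C/\sqrt{n_1}$ if $c_0$ is large, which also settles $k=0$.

Fix $k\ge1$. Let $n=n_k$, let $\imath$ be the information density of the transmitted codewords, and let $\gamma=k\log M-\kappa_k\log n$. For a given codebook, the error probability is at most $\epsilon_k'+\epsilon_k''$. Here $\epsilon_k'$ is the probability that $\imath\le\gamma$ given distinct messages, and $\epsilon_k''$ is the probability that either a message is repeated or an error occurs with $\imath>\gamma$. We show that $\E\epsilon_k''\le C/\sqrt n$. Repetitions have probability at most $k^2/M$, so it remains to consider competing lists.

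Suppose that a list replaces the messages of a nonempty set $\mathcal S\subsetneq[k]$ by unsent messages. Condition on the transmitted codewords and the output. By Markov's inequality, this list is at least as likely as the true one with probability at most $\exp\{-\imath_k(X^n_{\mathcal S};Y_k^n|X^n_{\mathcal S^c})\}$. By Lemma~\ref{lem:int} and Chebyshev's inequality, this is at most $M^{-|\mathcal S|}e^{-cn}$ except with probability $C/n$. Such lists therefore contribute $O(1/n)$.

For a list of $k$ unsent messages, the same conditional probability is at most $e^{-\imath}$. In the nonsingular case we can do better. For independent codewords $\bar X^n_{[k]}$,
\begin{align*}
\bbP[\imath_k(\bar X_{[k]}^n;y^n)\ge a]=\E[e^{-\imath}1\{\imath\ge a\}|Y_k^n=y^n].
\end{align*}
Given $y^n$, the summands of $\imath$ are independent with uniformly bounded third moments. Their total variance is at least $cn$, except on a set of outputs with exponentially small probability. Outside that set, \eqref{eq:47} improves the bound to $Ce^{-\imath}/\sqrt n$. In both cases, these lists contribute at most $C\,\E[e^{\gamma-\imath}1\{\imath>\gamma\}]+e^{-cn}\le C/\sqrt n$, again by \eqref{eq:47}.

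By the Berry-Esseen theorem and \eqref{eq:ach}, $\E\epsilon_k'\le\epsilon_k-(cC_0-C)/\sqrt n$ for large $n$. Changing one codeword changes $\epsilon_k'$ by at most $k/M$, so the Efron-Stein inequality gives $\Var[\epsilon'_k]\le k^2/M$. By the Chebyshev and Markov inequalities, some codebook satisfies $\epsilon_k'\le\E\epsilon_k'+n_k^{-1/2}$ and $\epsilon_k''\le2K\,\E\epsilon_k''$ for all $k\in[K]$. Taking $C_0$ large completes the proof. \hfill\IEEEQED

\section{Proof of the Converse}\label{sec:conv}
We first expurgate the code and split it into cells. We then show that the symbols of a codeword drawn from one cell are weakly correlated, first at each fixed order and then at all orders together. This gives a normal approximation on each product of cells, which we average.

We drop the subscript $k$, put $t_0=Q^{-1}(\epsilon)>0$, and take $n$ large. Fix a value of $U$ for which $\mathsf g_k$ is correct with probability at least $1-\epsilon$. For nonempty $A_1,\dots,A_k\subseteq[M]$, let $s(A_1,\dots,A_k)$ be the probability that $\mathsf g_k$ is correct when the $W_j$ are independent and uniform on the $A_j$. For an auxiliary distribution $R$ on $\cY^n$, let $S=\log(dP_{Y^n|X^n_{[k]}}/dR)(Y^n)$. Each output is decoded correctly for at most $k!$ message vectors. Hence, for all $a\in\mathbb R$ and $\mathcal E\subseteq\cY^n$,
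\begin{align}
\bbP[\text{correct},\,S\le a,\,Y^n\in\mathcal E]\le\frac{k!\,e^aR(\mathcal E)}{|A_1|\cdots|A_k|}. \label{eq:meta}
\end{align}

\subsection{Expurgation}
Let $\alpha=\frac1{10}\min\{\epsilon,\frac12-\epsilon\}$ and $\beta=1-\epsilon-\alpha$. Choose $A\subseteq[M]$ to maximize $|A|^k(s(A,\dots,A)-\beta)$. The maximum is at least $\alpha M^k$, so $|A|^k\ge\alpha M^k$ and $s(A,\dots,A)\ge1-\epsilon$.

Deleting a message $w\in A$ cannot increase the objective. Thus the vectors in $A^k$ that contain $w$ have average success probability at least $\beta$. Using permutation-invariance and correcting for vectors that repeat $w$, we get $s(\{w\},A,\dots,A)\ge\beta-k/|A|$.

Rename $A$ as $[M]$, which changes $\log M$ by $O(1)$. We must show that
\begin{align*}
\Gamma\triangleq k\log M-\Psi(n,\epsilon)\le C.
\end{align*}
We may assume that $\Gamma\ge0$. Then $M$ is exponentially large, and
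\begin{align}
s([M],\dots,[M])\ge1-\epsilon,\qquad s(A,[M],\dots,[M])\ge1-\epsilon-2\alpha\quad\text{for all nonempty }A. \label{eq:exp}
\end{align}

\subsection{Partitioning the Codebook}
Represent a codeword $x^n$ by $(\mathbf e_{x_1},\dots,\mathbf e_{x_n})\in\mathbb R^{n|\cX|}$. For nonempty $B\subseteq[M]$, let $p_B=(p_{B,1},\dots,p_{B,n})$ be the average of these vectors over $B$, and let $\Delta_B=\sum_i\|p_{B,i}-P_X\|^2$. For nonempty $A\subseteq B$, write $\ell(A)=1+\log(|B|/|A|)$.

\begin{lemma}\label{lem:part}
For any $\lambda>0$, there are disjoint cells $B$ covering all but at most $M/n$ messages, and numbers $\tau_B\in[0,\log n]$ with $\sum_B|B|\tau_B\le M$, such that
\begin{align}
\log\frac M{|B|}\le\lambda\Delta_B+\tau_B,\qquad \|p_A-p_B\|^2\le\frac{\ell(A)}\lambda\quad\text{for all nonempty }A\subseteq B. \label{eq:part}
\end{align}
\end{lemma}
\begin{IEEEproof}
While the set $D$ of unassigned messages has more than $M/n$ elements, remove a nonempty $B\subseteq D$ that maximizes $\log|B|+\lambda\Delta_B$, and set $\tau_B=\log(M/|D|)$. Comparing $B$ with $D$ gives the first inequality. Moreover, $\sum_B|B|\tau_B/M\le\int_0^1\log(1/u)\,du=1$.

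For $A\subsetneq B$, put $q=|A|/|B|$ and $v=2\ip{p_A-p_B}{p_B-(P_X,\dots,P_X)}$. Comparing $B$ with $A$ gives $\|p_A-p_B\|^2+v\le\lambda^{-1}\log(1/q)$. Since $p_{B\setminus A}-p_B=-\frac q{1-q}(p_A-p_B)$, comparing $B$ with $B\setminus A$ gives
\begin{align*}
-\frac q{1-q}\,v\le\frac1\lambda\log\frac1{1-q}\le\frac1\lambda\,\frac q{1-q}.
\end{align*}
Thus $-v\le1/\lambda$, and the second inequality follows.
\end{IEEEproof}

We use a small $\lambda$ that depends only on the channel. For $w\in B$, define the \emph{centered codeword} $\xi(w)=p_{\{w\}}-p_B$. We write $\bbP_B$ and $\E_B$ when $w$ is uniform on $B$.

An \emph{$m$-form} is a polynomial
\begin{align*}
T(\xi)=\sum_{i_1<\dots<i_m}\ \sum_{x_1,\dots,x_m\in\cX}T_{i_1x_1\cdots i_mx_m}\,\xi_{i_1x_1}\cdots\xi_{i_mx_m}.
\end{align*}
Let $\|T\|$ be the Euclidean norm of its coefficients, and let $\chi_m(\xi)$ be the vector of all the monomials above. We say that \emph{property $\mathsf P_m$} holds if there is a constant $C_m$ such that, for all cells $B$, all $m$-forms with $\|T\|=1$, and all $\ell\ge1$,
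\begin{align}
\bbP_B\big[|T(\xi)|>C_m\ell^{m/2}n^{(m-1)/4}\big]\le2e^{1-\ell}. \label{eq:Pm}
\end{align}
Property $\mathsf P_1$ follows by applying \eqref{eq:part} to the sets $A=\{w\in B\colon\pm T(\xi(w))>\sqrt{\ell/\lambda}\}$.

Integrating \eqref{eq:Pm} gives $\|T(\xi)\|_{L^q}\le Cq^{m/2}n^{(m-1)/4}$ for $q\ge1$. Let $f$ be a probability density with respect to $\bbP_B$ with $\E_Bf^2\le e^\ell$, where $\ell\ge1$. Under $\mathsf P_m$, the Jensen and Cauchy-Schwarz inequalities give
\begin{align}
\E_B[fT(\xi)^2]\le(\E_Bf^2)^{1/(2\ell)}\|T(\xi)\|_{L^{4\ell}}^2\le C\ell^mn^{(m-1)/2}. \label{eq:dens}
\end{align}
In particular, \eqref{eq:dens} applies to the uniform distribution on $A\subseteq B$, with $\ell=\ell(A)$.

For a tuple of cells $\bB=(B_1,\dots,B_k)$, write $p_{ji}=p_{B_j,i}$. Let $W_1$ be uniform on $A\subseteq B_1$, and let $W_j$ be uniform on $B_j$ for $j\ge2$. Any uniformly bounded functions $f_i$ on $\cX^k$ satisfy
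\begin{align}
\E\Big(\sum_{i=1}^n\big[f_i(X_{1i},\dots,X_{ki})-f_i(p_{1i},\dots,p_{ki})\big]\Big)^2\le Cn\,\ell(A). \label{eq:var}
\end{align}
To see this, replace the arguments one at a time. The sum becomes $\sum_j\ip{u_j}{\xi(W_j)}$, where $u_j$ depends only on $W_{j+1},\dots,W_k$ and $\|u_j\|^2\le Cn$. Now apply \eqref{eq:dens} with $m=1$.

\subsection{Auxiliary Output Distributions}
In this subsection, constants depend only on the channel and not on $\epsilon$. Define
\begin{align*}
\omega_i=\sum_j\|p_{ji}-P_X\|^2,\quad\Delta_\bB=\sum_i\omega_i=\sum_j\Delta_{B_j},\quad\tau_\bB=\sum_j\tau_{B_j},\quad\gamma_\bB=\sum_j\log|B_j|.
\end{align*}
Let $R_i^0$ be the output distribution under input $p_{1i}\times\dots\times p_{ki}$. Take $\lambda\le1/(4k)$, so that $\lambda\omega_i\le\frac12$, and set
\begin{align*}
R_i=(1-\lambda\omega_i)R_i^0+\lambda\omega_iP_Y,\qquad R_\bB=R_1\times\dots\times R_n.
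\end{align*}
The density $\varrho_i=dR_i/dP_Y$ satisfies $|\varrho_i-1|\le C\sqrt{\omega_i}$ and $\varrho_i\ge\lambda\omega_i$. It is therefore bounded away from zero, and $|\log\varrho_i|\le C\sqrt{\omega_i}$.

The statistic in \eqref{eq:meta} for $R=R_\bB$ is $S_\bB=\sum_iS_i$, where $S_i=\imath(X_{[k],i};Y_i)-\log\varrho_i(Y_i)$. Let $\mu_\bB$ and $\sigma_\bB^2$ be the mean and variance that $S_\bB$ would have if all symbols $X_{ji}\sim p_{ji}$ were independent. Define
\begin{align*}
G_\bB=\sum_i\big(J(p_{1i},\dots,p_{ki})-I\big)+3\lambda\Delta_\bB.
\end{align*}
The mean of $S_i$ is $J(p_{1i},\dots,p_{ki})+D(R_i^0\|R_i)$, and $D(R_i^0\|R_i)\le2\lambda\omega_i$. Its variance is $V+O(\sqrt{\omega_i})$. With \eqref{eq:part}, we obtain
\begin{align}
\mu_\bB-\gamma_\bB+\kappa\log n&\le t_0\sqrt{nV}+G_\bB+\tau_\bB-\Gamma, \label{eq:mean}\\
|\sigma_\bB^2-nV|&\le C\sqrt{n\Delta_\bB}. \label{eq:sigma}
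\end{align}

When $\bB$ is random, its entries are i.i.d.\ cells drawn with probability proportional to size. Let $\bar\Delta=\E\Delta_{B_1}$. For small $\lambda$, Lemma~\ref{lem:J} gives
\begin{align}
|G_\bB|\le C\Delta_\bB,\qquad G_\bB\le-c\Delta_{B_1}+C\sum_{j\ge2}\Delta_{B_j},\qquad\E G_\bB\le-c\bar\Delta. \label{eq:G}
\end{align}
Under \eqref{eq:opt}, we also have $G_\bB\le-c\Delta_\bB$.

\begin{lemma}\label{lem:loc}
Every cell satisfies $\Delta_B\le C(1+t_0)\sqrt n$.
\end{lemma}
\begin{IEEEproof}
Given the inputs, the $S_i$ are independent with bounded variances. In the setting of \eqref{eq:var}, we therefore have
\begin{align}
\E(S_\bB-\mu_\bB)^2\le Cn\,\ell(A). \label{eq:cheb}
\end{align}
Taking $A=B_1$ and using \eqref{eq:meta} gives $s(\bB)\le\frac14+k!\exp\{\mu_\bB-\gamma_\bB+C\sqrt n\}$. By \eqref{eq:mean}, there is a number $b=C(1+t_0)\sqrt n$ such that $G_\bB<-b$ implies $s(\bB)\le\frac12$. On the other hand, \eqref{eq:exp} gives $\E[s(\bB)|B_1]\ge1-\epsilon-3\alpha$. Hence
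\begin{align*}
\bbP[G_\bB<-b\,|\,B_1]\le2\epsilon+6\alpha<\min\{1,3\epsilon\}.
\end{align*}
Thus each cell belongs to a tuple with $G_\bB\ge-b$. Under \eqref{eq:opt}, that tuple has $\Delta_\bB\le Cb$, which proves the lemma.

Under \eqref{eq:sym}, let $\Delta^*=\max_B\Delta_B$. The first bound in \eqref{eq:G} gives $\E[G_\bB|B_1]\ge-b-C\epsilon\Delta^*$. The third then gives $\bar\Delta\le C(b+\epsilon\Delta^*)$. The second, applied to a cell $B_1$ attaining $\Delta^*$, gives $\Delta^*\le C(\bar\Delta+b+\epsilon\Delta^*)$. Therefore $\Delta^*\le Cb$ if $\epsilon^*$ is small.
\end{IEEEproof}

From here on, constants may depend on $\epsilon$. Thus every tuple satisfies $\Delta_\bB\le C\sqrt n$ and $\mu_\bB-\gamma_\bB\le C\sqrt n$.

\subsection{Correlations of Fixed Order}
Expanding an $m$-form $T(\zeta^1+\dots+\zeta^r)$ gives $r^m$ \emph{terms}, one for each way of filling the $m$ slots of $T$ with the vectors $\zeta^j$.

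\begin{lemma}\label{lem:mix}
Let $\zeta^1,\dots,\zeta^r$ be real or complex random vectors. For each $j$, let $\zeta^{j+1},\dots,\zeta^r$ be measurable with respect to a $\sigma$-algebra $\mathcal F_j$. Suppose that $\E[|T'(\zeta^j)|^2|\mathcal F_j]\le\Lambda_{j,a}\|T'\|^2$ for all $a$-forms $T'$, where the $\Lambda_{j,a}$ are constants and $\Lambda_{j,0}=1$. Then a term in which $\zeta^j$ fills $a_j$ slots has second absolute moment at most $\|T\|^2\prod_j\Lambda_{j,a_j}$.
\end{lemma}
\begin{IEEEproof}
The term is a multilinear function of $\chi_{a_1}(\zeta^1),\dots,\chi_{a_r}(\zeta^r)$ with coefficient norm $\|T\|$. View it as an $a_1$-form in $\zeta^1$ with $\mathcal F_1$-measurable coefficients. Its second moment is at most $\Lambda_{1,a_1}$ times the sum of the second moments of these coefficients. They are multilinear functions of $\chi_{a_2}(\zeta^2),\dots,\chi_{a_r}(\zeta^r)$ that use disjoint sets of coefficients of $T$. Induction on $r$ completes the proof.
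\end{IEEEproof}

The next lemma is the main use of identical encoding and of $\epsilon<\frac12$.

\begin{lemma}\label{lem:fixed}
Property $\mathsf P_m$ holds for every fixed $m$.
\end{lemma}
\begin{IEEEproof}
Let $m\ge2$ and assume $\mathsf P_1,\dots,\mathsf P_{m-1}$. Fix an $m$-form with $\|T\|=1$. Put $Z(w)=T(\xi(w))$, with $Z(w)=0$ for uncovered messages. Let $A$ be a nonempty subset of a cell $B_1$, and let $\ell=\ell(A)$. We first show that if $W_1$ is uniform on $A$ and $W_2,\dots,W_k$ are uniform on $[M]$, then
\begin{align}
\bbP\Big[\Big|\sum_{j=1}^kZ(W_j)\Big|\le C\ell^{m/2}n^{(m-1)/4}\Big]>\frac12. \label{eq:half}
\end{align}

Condition on $W_j\in B_j$ for $j\ge2$, and define the output statistic $\eta_i=\phi(Y_i)-\sum_jp_{ji}$. By \eqref{eq:type},
\begin{align*}
\eta=\zeta+\xi(W_1)+\dots+\xi(W_k),
\end{align*}
where, given the messages, $\zeta_1,\dots,\zeta_n$ are independent, bounded, and centered. Monomials of $\zeta$ on different sets of times are conditionally orthogonal. Hence Lemma~\ref{lem:mix} applies with constant $C^a$ for $\zeta$. By \eqref{eq:dens}, it applies with constant $C\ell^an^{(a-1)/2}$ for each $\xi(W_j)$ when $1\le a<m$.

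The terms of $T(\eta)$ in which a single $\xi(W_j)$ fills every slot add up to $\sum_jZ(W_j)$. Each of the other terms is covered by the bounds just stated. Next, write $T(\eta)=\sum_i\ip{\eta_i}{v_i}$, where the entries of $v_i$ are $(m-1)$-forms in $\eta_1,\dots,\eta_{i-1}$. The squared norms of all these forms add up to 1. Lemma~\ref{lem:mix} gives
\begin{align}
\E\Big(T(\eta)-\sum_jZ(W_j)\Big)^2\le C\ell^mn^{(m-2)/2},\qquad\E\sum_i\|v_i\|^2\le C\ell^{m-1}n^{(m-2)/2}. \label{eq:two}
\end{align}
Let $\rho^2=C'\ell^{m-1}n^{(m-2)/2}$. If $C'$ is large, then by \eqref{eq:cheb} and \eqref{eq:two}, each of the inequalities
\begin{align}
\sum_i\|v_i\|^2\le\rho^2,\qquad\Big|T(\eta)-\sum_jZ(W_j)\Big|\le\rho\sqrt\ell,\qquad S_\bB\le\mu_\bB+C'\sqrt{n\ell} \label{eq:three}
\end{align}
fails with probability at most $\alpha$.

Now consider $Y^n\sim R_\bB$. The $\eta_i$ are then independent and bounded, and their means $b_i$ satisfy $\sum_i\|b_i\|^2\le C\Delta_\bB\le C\sqrt n$. By Hoeffding's lemma, $\exp\{\theta\sum_i\ip{\eta_i-b_i}{v_i}-C\theta^2\sum_i\|v_i\|^2\}$ has mean at most 1 for every $\theta\in\mathbb R$. For large $L$, the set
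\begin{align*}
\mathcal E=\Big\{y^n\colon\sum_i\|v_i\|^2\le\rho^2,\ |T(\eta)|>L\rho\,n^{1/4}\sqrt\ell\Big\}
\end{align*}
therefore satisfies $R_\bB(\mathcal E)\le2\exp\{-cL^2\ell\sqrt n\}$.

Since $|A||B_2|\cdots|B_k|\ge e^{\gamma_\bB-\ell}$, \eqref{eq:meta} shows that correct decoding, \eqref{eq:three}, and $Y^n\in\mathcal E$ occur together with probability at most $e^{C\ell\sqrt n}R_\bB(\mathcal E)$. This is at most $\alpha$ for large $L$. If \eqref{eq:three} holds and $Y^n\notin\mathcal E$, then the event in \eqref{eq:half} occurs. Averaging over $B_2,\dots,B_k$ and using \eqref{eq:exp}, we find that this event has probability at least $1-\epsilon-6\alpha-k/n>\frac12$.

We now separate the transmitters. Let $a$ be a median of $Z'=\sum_{j\ge2}Z(W_j)$. It depends on neither $A$ nor $B_1$. The event in \eqref{eq:half} intersects both $\{Z'\ge a\}$ and $\{Z'\le a\}$. Hence, for either sign,
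\begin{align*}
\min_{w\in A}\pm(Z(w)+a)\le C\ell(A)^{m/2}n^{(m-1)/4}.
\end{align*}
Taking $A$ to be a superlevel set of $\pm(Z+a)$ in a cell shows that $Z+a$ satisfies the tail bound \eqref{eq:Pm} in every cell.

In particular, $\E_B|Z+a|\le Cn^{(m-1)/4}$ for all $B$. Transmitters $2,\dots,k$ use these same cells, so Markov's inequality gives $|Z'+(k-1)a|\le Cn^{(m-1)/4}$ with probability greater than $\frac12$. An interval with probability greater than $\frac12$ contains every median. Thus $|ka|\le Cn^{(m-1)/4}$, and $\mathsf P_m$ follows.
\end{IEEEproof}

\subsection{Correlations of All Orders}
The constants in Lemma~\ref{lem:fixed} grow with $m$. The next lemma gives a uniform bound.

\begin{lemma}\label{lem:all}
There is one constant $C$ such that, for all cells $B$, all $m\ge1$, and all real or complex $m$-forms $T$,
\begin{align}
\E_B|T(\xi)|^2\le Cn^{(m-1)/2-(m-25)^+/50}\|T\|^2. \label{eq:all}
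\end{align}
\end{lemma}
\begin{IEEEproof}
For $m\le25$, this follows from Lemma~\ref{lem:fixed}. Put $r=n^{1/50}$ and $z=r/\sqrt n$. For $\xi=\xi(w)$ and $\xi'=\xi(w')$, define the positive kernel
\begin{align*}
\mathcal K(w,w')=\prod_i(1+z\ip{\xi_i}{\xi_i'})=\sum_{m\ge0}z^m\ip{\chi_m(\xi)}{\chi_m(\xi')}.
\end{align*}
We show that $\mathcal K$ has operator norm at most $C$ on $L^2(\bbP_B)$. Each summand is positive semidefinite and has the same nonzero eigenvalues as $z^m\E_B[\chi_m\chi_m^{\mathsf T}]$. It will follow that $\E_B|T(\xi)|^2\le Cz^{-m}\|T\|^2$, which is \eqref{eq:all} for $m\ge25$.

\emph{1) The cumulant generating function.} Let $\psi(u)=\log\E_Be^{\ip u\xi}$. Let $\mathsf D$ be block diagonal with blocks $\E_B[\xi_i\xi_i^{\mathsf T}]$, and put $h(u)=\psi(u)-\frac12u^{\mathsf T}\mathsf Du$. Since $\xi$ is centered, $\mathsf P_1$ gives $0\le\psi(u)\le C\|u\|^2$. Hence \eqref{eq:dens} applies to $f=e^{\ip u\xi-\psi(u)}$ with $\ell=1+C\|u\|^2$.

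Every centered function of the $i$-th symbol is a linear function of $\xi_i$. So if $\|\mathsf H\|_F=1$, then $\xi^{\mathsf T}\mathsf H\xi-\mathrm{tr}(\mathsf{HD})$ is the sum of a 2-form and a 1-form with bounded norms. Since $\nabla\psi=\E_B[f\xi]$ and $\nabla^2h=\E_B[f\xi\xi^{\mathsf T}]-\mathsf D-\nabla\psi\nabla\psi^{\mathsf T}$, we obtain
\begin{align}
\|\nabla\psi(u)\|\le C(1+\|u\|),\qquad\|\nabla^2h(u)\|_F\le Cn^{1/4}(1+\|u\|^2). \label{eq:hess}
\end{align}

\emph{2) Smoothing.} Let $N$ be a standard Gaussian vector, $b=r^3/\sqrt n$, and $\bar h(u)=\E h(u+bN)$. For $\|u\|\le4r$, the heat equation and \eqref{eq:hess} give
\begin{align}
|\bar h(u)-h(u)|\le\frac12\int_0^{b^2}\E|\mathrm{tr}\,\nabla^2h(u+\sqrt vN)|\,dv\le Cb^2n^{3/4}r^6=Cr^{12}n^{-1/4}\le C. \label{eq:heat}
\end{align}
For the same $u$, the Gaussian Poincar\'e inequality gives
\begin{align}
\E\|\nabla h(u+bN)-\nabla\bar h(u)\|^2\le b^2\E\|\nabla^2h(u+bN)\|_F^2\le Cr^{18}n^{-1/2}\le\frac1{2r^2}. \label{eq:poin}
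\end{align}
The function $\bar h(u)+\frac12u^{\mathsf T}\mathsf Du$ is convex, and by \eqref{eq:heat} its absolute value is at most $Cr^2$ on $\|u\|\le4r$. Therefore all vectors in $\mathcal G=\{\nabla\bar h(u)\colon\|u\|\le2r\}$ have norm at most $Cr$.

\emph{3) Covering $\mathcal G$.} We use the Gaussian shift argument from the proof of the dual Sudakov inequality \cite[Ch.~3]{lt}. Let $\|u\|\le2r$. By \eqref{eq:poin}, the set $\{v\colon\|\nabla h(v)-\nabla\bar h(u)\|\le1/r\}$ contains $u+bN$ with probability at least $\frac12$. By the Cauchy-Schwarz inequality, it contains $bN$ with probability at least $\frac14e^{-\|u\|^2/b^2}\ge\frac14e^{-4n/r^4}$. Points of $\mathcal G$ that are more than $2/r$ apart give disjoint sets. Thus $\mathcal G$ has a $(2/r)$-net with at most $4e^{4n/r^4}$ points.

Apply $\mathsf P_1$ with $\ell=6n/r^4$ to each point of the net, and use $\|\xi'\|\le\sqrt{2n}$. This shows that $\sup_{g\in\mathcal G}\ip g{\xi'}\le C\sqrt n/r$ for all $w'$ outside an exceptional set of probability at most $e^{-n/r^4}$. For nonexceptional $w'$, integrate $\nabla\bar h$ from $0$ to $z\xi'$ and use \eqref{eq:heat} to get
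\begin{align}
h(z\xi')\le Cz\sqrt n/r+C\le C. \label{eq:hb}
\end{align}

\emph{4) Bounding $\mathcal K$.} Since $nz^3\le1$,
\begin{align*}
\log\mathcal K(w,w')\le z\ip\xi{\xi'}-\frac{z^2}2\sum_i\ip{\xi_i}{\xi_i'}^2+C.
\end{align*}
The sum equals $\xi'^{\mathsf T}\mathsf D\xi'+\ip v\xi$, where $v$ depends only on $w'$ and $\|v\|\le C\sqrt n$. By \eqref{eq:hess}, $\psi(z\xi'-z^2v/2)\le\psi(z\xi')+C$. The average of $\mathcal K(w,w')$ over $w$ is therefore at most $Ce^{h(z\xi')}$.

By \eqref{eq:hb} and Schur's test, the restriction of $\mathcal K$ to pairs of nonexceptional messages has norm at most $C$. The rest of $\mathcal K$ has squared Hilbert-Schmidt norm at most $2e^{-n/r^4}\max_{w'}e^{\psi(2z\xi')}\le2e^{-n/r^4+Cr^2}\le1$.
\end{IEEEproof}

\subsection{A Berry-Esseen Theorem for Good Codes}
\begin{lemma}\label{lem:be}
For every tuple $\bB$, if the $W_j$ are independent and uniform on the $B_j$, then
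\begin{align*}
\sup_a\Big|\bbP[S_\bB\le a]-\Phi\Big(\frac{a-\mu_\bB}{\sigma_\bB}\Big)\Big|\le\frac C{\sqrt n}.
\end{align*}
\end{lemma}
\begin{IEEEproof}
Let $|\theta|\le c_1$, where $c_1$ is a small constant, and put $t=|\theta|\sqrt n$. With $\mathsf i=\sqrt{-1}$, define
\begin{align*}
g_i(x_{[k]})=\E[e^{\mathsf i\theta S_i}|X_{[k],i}=x_{[k]}],\qquad\Pi_j=\prod_ig_i(p_{1i},\dots,p_{ji},X_{j+1,i},\dots,X_{ki}).
\end{align*}
Then $\E\Pi_0$ is the characteristic function of $S_\bB$, and $\Pi_k$ is its counterpart for independent symbols. We compare them one transmitter at a time.

\emph{1) Decay.} By \eqref{eq:noise}, some input vector $x^*$ gives $\imath$ a positive conditional variance. Fix a small $c_2>0$. All but $C\sqrt n$ times $i$ satisfy $\omega_i\le c_2$. At those times, $\prod_jp_{ji}(x_j^*)\ge c$ and $|g_i(x^*)|\le1-c\theta^2$. Thus $|g_i|\le1-c\theta^2f_i$, where $f_i(x_{[k]})=1\{x_{[k]}=x^*,\,\omega_i\le c_2\}$. Apply \eqref{eq:var} and Chebyshev's inequality to the $f_i$ with their first $j$ arguments averaged. This gives
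\begin{align}
|\Pi_j|\le1,\qquad\bbP\big[|\Pi_j|>e^{-ct^2}\big]\le C/n,\qquad0\le j\le k. \label{eq:decay}
\end{align}

\emph{2) Replacing transmitter $j$.} Let $t\le\log n$. Define a complex random vector $u$ and a polynomial $F$ by
\begin{align*}
u_{ix}=\frac{g_i(p_{1i},\dots,p_{j-1,i},x,X_{j+1,i},\dots,X_{ki})}{g_i(p_{1i},\dots,p_{ji},X_{j+1,i},\dots,X_{ki})}-1,\qquad F(v)=\E_{B_j}\prod_i(1+\ip{v_i}{\xi_i}).
\end{align*}
Here the pairing is bilinear, and $|u_{ix}|\le C|\theta|$. Averaging over $W_j$ gives
\begin{align}
\E\Pi_{j-1}-\E\Pi_j=\E[\Pi_j(F(u)-1)]. \label{eq:tel}
\end{align}
We have $F=1+\sum_{m\ge2}T_m$, where $T_m$ is the $m$-form with coefficient vector $\E_{B_j}\chi_m(\xi)$. Since $\|T_m\|^2=\E_{B_j}T_m(\xi)$, Lemma~\ref{lem:all} gives
\begin{align}
\|T_m\|^2\le Cn^{(m-1)/2-(m-25)^+/50}. \label{eq:Tm}
\end{align}

The block $u_i$ is a function of $X_{j+1,i},\dots,X_{ki}$. Averaging these arguments one at a time gives
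\begin{align}
u=\sum_{l>j}\mathsf L_l\,\xi(W_l)+u^0,\qquad u^0=\E u, \label{eq:u}
\end{align}
where $\mathsf L_l$ is block diagonal, depends only on $W_{l+1},\dots,W_k$, and has operator norm at most $C|\theta|$.

To bound $u^0$, note that $g_i(x_{[k]})=1+\mathsf i\theta\,\E[\imath|x_{[k]}]+O(|\theta|\sqrt{\omega_i}+\theta^2)$. If each $p_{li}$ is replaced by $P_X$, the first-order term of $u^0_{ix}$ vanishes by Lemma~\ref{lem:J}(a). Hence $|u^0_{ix}|\le C(|\theta|\sqrt{\omega_i}+\theta^2)$, and $\|u^0\|^2\le Ct^2/\sqrt n$. It follows from $\mathsf P_1$ and $\E_{B_j}\xi=0$ that
\begin{align}
F(u^0)=\E_{B_j}\exp\{\ip{u^0}\xi+O(\|u^0\|^2)\}=1+O(t^2/\sqrt n). \label{eq:F0}
\end{align}

Now expand $T_m(u)$ using \eqref{eq:u}. Lemma~\ref{lem:mix} applies with constant $(Ct^2)^an^{-a/2}$ for $u^0$. By Lemma~\ref{lem:all}, it applies with constant $(Ct^2)^an^{-(a+1)/2}$ for $\mathsf L_l\xi(W_l)$ when $a\ge1$. Each of the at most $k^m$ terms of $T_m(u)-T_m(u^0)$ contains a random vector. Its second moment is therefore at most $\|T_m\|^2(Ct^2)^mn^{-(m+1)/2}$. With \eqref{eq:Tm} and \eqref{eq:F0}, this gives
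\begin{align*}
\|F(u)-1\|_{L^2}\le\frac C{\sqrt n}\sum_{m\ge2}(Ct)^mn^{-(m-25)^+/100}\le\frac{C(t^2+t^{25})}{\sqrt n}.
\end{align*}
Combining this bound with \eqref{eq:decay} and \eqref{eq:tel} and summing over $j$, we get
\begin{align}
|\E\Pi_0-\Pi_k|\le C(t^2+t^{25})\big(n^{-1/2}e^{-ct^2}+n^{-1}\big),\qquad t\le\log n. \label{eq:cf}
\end{align}

\emph{3) Inversion.} For $t>\log n$, \eqref{eq:decay} gives $|\E\Pi_0-\Pi_k|\le C/n$. Let $\varphi(\theta)=\exp\{\mathsf i\theta\mu_\bB-\theta^2\sigma_\bB^2/2\}$, and recall that $\sigma_\bB^2\ge cn$ by \eqref{eq:sigma}. The classical estimate for independent summands with bounded third moments gives $|\Pi_k-\varphi(\theta)|\le Ct^3e^{-ct^2}/\sqrt n$ for $|\theta|\le c_1$ \cite[Ch.~V]{petrov}. By Esseen's smoothing inequality \cite[Ch.~V]{petrov}, the supremum in the lemma is at most
\begin{align*}
C\int_{-c_1}^{c_1}\frac{|\E\Pi_0-\varphi(\theta)|}{|\theta|}\,d\theta+\frac C{\sigma_\bB}.
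\end{align*}
By \eqref{eq:cf} and the two bounds just stated, this is at most $C/\sqrt n$.
\end{IEEEproof}

\subsection{Proof of Theorem~\ref{thm:conv}}
We first claim that
\begin{align}
s(\bB)\le\bbP[S_\bB>\gamma_\bB-\kappa\log n]+C/\sqrt n. \label{eq:third}
\end{align}
For $\kappa=\frac12$, this follows from \eqref{eq:meta}. For $\kappa=0$, there is a function $\jmath$ such that every density $dP_{Y|X_{[k]}=x_{[k]}}/dP_Y$ takes only the values $0$ and $e^{\jmath(y)}$. Averaging over the inputs shows that $\jmath$ is bounded. Thus $S_\bB=\sum_i(\jmath-\log\varrho_i)(Y_i)$ is a function of $Y^n$. Under $R_\bB$, its summands are independent and bounded, with total variance $nV+O(n^{3/4})$. The count leading to \eqref{eq:meta}, followed by \eqref{eq:47} with $Z=-S_\bB$, gives
\begin{align*}
\bbP[\text{correct},\,S_\bB\le\gamma_\bB]\le k!\,e^{-\gamma_\bB}\E_{R_\bB}\big[e^{S_\bB}1\{S_\bB\le\gamma_\bB\}\big]\le C/\sqrt n.
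\end{align*}
This proves \eqref{eq:third}.

Let $\Gamma'=\min\{\Gamma,\sqrt{nV}\}$ and $v_\bB=(G_\bB-\Gamma')/\sqrt{nV}$. Combining \eqref{eq:mean}, \eqref{eq:sigma}, \eqref{eq:third}, and Lemma~\ref{lem:be} gives
\begin{align}
s(\bB)\le\Phi(t_0+v_\bB)+\frac{C(1+\tau_\bB+\sqrt{\Delta_\bB})}{\sqrt n}. \label{eq:last}
\end{align}
By \eqref{eq:G} and Lemma~\ref{lem:loc}, $|v_\bB|\le C^*(1+t_0)$, where $C^*$ depends only on the channel. We claim that some constant $c^*>0$ satisfies
\begin{align}
\Phi(t_0+v_\bB)\le1-\epsilon+c^*v_\bB\quad\text{for all }\bB. \label{eq:tan}
\end{align}
Under \eqref{eq:opt}, $v_\bB\le0$, so we take $c^*$ to be the minimum of $\Phi'$ on $[t_0-C^*(1+t_0),t_0]$. Under \eqref{eq:sym}, take $c^*=\Phi'(t_0)$. For $v_\bB\ge-t_0$, \eqref{eq:tan} follows from the concavity of $\Phi$ on $[0,\infty)$. For $v_\bB<-t_0$, its left side is below $\frac12$. Its right side exceeds $\frac12$ if $\epsilon^*$ is small, because $(1+t_0)\Phi'(t_0)\to0$ as $\epsilon\to0$.

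Finally, average \eqref{eq:last} over $\bB$. We have $\E s(\bB)\ge1-\epsilon-k/n$ by \eqref{eq:exp}, $\E\tau_\bB\le2k$ by Lemma~\ref{lem:part}, and $\E G_\bB\le-c\bar\Delta$ by \eqref{eq:G}. With \eqref{eq:tan}, these give
\begin{align*}
\Gamma'\le C\big(1+\sqrt{\bar\Delta}\big)-c\bar\Delta\le C.
\end{align*}
For large $n$, this forces $\Gamma=\Gamma'\le C$. \hfill\IEEEQED

\section{Discussion of the Main Result}\label{sec:disc}
\subsection{The Role of Identical Encoding}
The bound \eqref{eq:conv} can fail in its second term if the encoders may differ. The construction below uses dependence within pairs of channel uses, a mechanism exhibited in \cite{yt}.

Let $k=2$ with binary inputs. The output is an erasure with probability $\delta\in(0,1)$ and is otherwise one of the two inputs, chosen by a fair coin. For equiprobable $P_X$, assumptions \eqref{eq:type} and \eqref{eq:noise} hold. So does \eqref{eq:opt}, since $\mathrm{Bernoulli}(\frac12+u_j)$ inputs give
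\begin{align*}
J_2-I_2\le(1-\delta)\big(-\tfrac12(u_1+u_2)^2+2u_1u_2\log2\big),
\end{align*}
and this quadratic form is negative definite. The information density is $\log2$ if the inputs agree and are not erased, and it is $0$ otherwise. Hence $V_2=\frac14(1-\delta^2)\log^22$.

Now let the transmitters send pairs $(A,A)$ and $(B,1-B)$, where $A$ and $B$ are independent fair bits. The two outputs remain i.i.d.\ $P_{Y_2}$, and the inputs agree exactly once. Per channel use, the information density has mean $I_2$ and variance $\frac12\delta(1-\delta)\log^22<V_2$. The two individual rate constraints are equal. They are inactive at the equal-rate point, because $A$ and $B$ are conditionally dependent when exactly one output is erased. The i.i.d.\ random coding bound of \cite{tk}, applied to pairs, therefore achieves the smaller dispersion. By Theorem~\ref{thm:conv}, sharing a codebook costs at least $c\sqrt n$ nats on this channel for every $\epsilon\in(0,\frac12)$.

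\subsection{The Role of Type Estimation}
Assumptions \eqref{eq:noise} and \eqref{eq:sym} alone do not give even the first term of \eqref{eq:conv}, however small $\epsilon$ is.

Let $k=2$ with binary inputs. The output is $1$ if the inputs differ and is a fair coin otherwise. With $q=\bbP[X_1\ne X_2]$, the mutual information is $f(q)=h_b(\frac{1-q}2)-(1-q)\log2$, where $h_b$ is the binary entropy. The function $f$ is concave, with $f'(\frac12)=\log(2/\sqrt3)>0$. Equal $\mathrm{Bernoulli}(p)$ inputs give $q=\frac12-2(p-\frac12)^2$. Thus the equiprobable $P_X$ satisfies \eqref{eq:sym}, and it also satisfies \eqref{eq:noise}.

Fix an even $L>1/\epsilon$ and split the messages into $L$ equal classes. Start with a preamble of $L$ blocks of length $\lceil\sqrt n\rceil$, in which class $l$ sends ones only in block $l$. If the two classes differ, the preamble identifies them with probability tending to 1. Then time-share equally among the vectors $\sigma\in\{\pm1\}^L$ with zero sum, drawing the symbols of class $l$ from $\mathrm{Bernoulli}(\frac12+b\sigma_l)$. For distinct classes, $\sigma_l\sigma_{l'}$ averages to $-1/(L-1)$, so the average mutual information is
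\begin{align*}
\E f\big(\tfrac12-2b^2\sigma_l\sigma_{l'}\big)=I_2+\frac{2f'(1/2)}{L-1}\,b^2+O(b^4).
\end{align*}
For small $b>0$, this exceeds $I_2$. The individual rate constraints tend to $I_2$ as $b\to0$, so they are inactive at equal rates. The MAC coding theorem with coded time sharing \cite[Ch.~4]{ek} now gives a common codebook whose sum rate exceeds $I_2$ by a constant and whose error probability is at most $1/L+o(1)<\epsilon$.

\section{Conclusion}\label{sec:end}
We determine the maximum size of a RAC code to within a constant factor under the type estimation, noise, and optimality assumptions. One deterministic rateless code attains this size. The following cases are not settled here.
\begin{itemize}
\item \textit{Error probabilities of $\frac12$ or more:} The median argument in Lemma~\ref{lem:fixed} needs $\epsilon_k<\frac12$.
\item \textit{Noiseless channels:} The decay bound \eqref{eq:decay} needs \eqref{eq:noise}, which excludes the adder channel without erasures.
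\item \textit{Other channels:} We do not know whether \eqref{eq:type} can be dropped when \eqref{eq:opt} holds. If the optimal input distribution varies with $k$, Theorem~\ref{thm:conv} can be applied to each $k$ separately, but Theorem~\ref{thm:ach} does not meet all of those bounds at once.
\end{itemize}

\appendices
\section{Proofs of Lemmas~\ref{lem:int} and \ref{lem:J}}\label{app:lem}
\begin{IEEEproof}[Proof of Lemma~\ref{lem:int}]
By independence and permutation-invariance, $b_j=I(X_j;Y_k|X_{[j-1]})$ is nondecreasing in $j$. The $b_j$ add up to $I_k$, and the last $|\mathcal S|$ of them add up to $I(X_{\mathcal S};Y_k|X_{\mathcal S^c})$. It suffices to show that they are not all equal. If they were, then $I(X_1;X_2|Y_k)=b_2-b_1=0$. By symmetry,
\begin{align*}
P_X(x)^2=\bbP[X_1=X_2=x]=\E\big[\bbP[X_1=x|Y_k]^2\big].
\end{align*}
So $\bbP[X_1=x|Y_k]$ would be constant for every $x$. This gives $b_1=0$ and $I_k=0$, a contradiction.
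\end{IEEEproof}

\begin{IEEEproof}[Proof of Lemma~\ref{lem:J}]
Let $R_p$ be the output distribution under $p_1\times\dots\times p_k$, and let $d(x_{[k]})=D(P_{Y_k|X_{[k]}=x_{[k]}}\|P_{Y_k})$. Then
\begin{align*}
J_k=d(p_1,\dots,p_k)-D(R_p\|P_{Y_k}),\qquad c\Big\|\sum_j(p_j-P_X)\Big\|^2\le D(R_p\|P_{Y_k})\le C\sum_ja_j.
\end{align*}
The lower bound follows from Pinsker's inequality and \eqref{eq:type}. The upper bound follows by bounding the divergence by the $\chi^2$ divergence.

By \eqref{eq:sym}, $J_k(p,\dots,p)$ is stationary at the interior point $P_X$. Its derivative in a direction $v$ with zero sum is $k\sum_xv(x)\,d(x,P_X,\dots,P_X)$, which proves (a). Since $d$ is affine in each distribution, (a) gives $|d(p_1,\dots,p_k)-I_k|\le C\sum_{j<l}\sqrt{a_ja_l}$. Part (b) now follows from the displayed bounds and the arithmetic-geometric mean inequality.

For (c), let $\bar p=\E p_1$ and $\bar R=\E R_p$. Then $\E J_k=J_k(\bar p,\dots,\bar p)-\E D(R_p\|\bar R)$. By Pinsker's inequality, \eqref{eq:type}, and independence, $\E D(R_p\|\bar R)\ge c\,\E\|p_1-\bar p\|^2$. Combining this with \eqref{eq:sym} at $\bar p$ proves (c).
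\end{IEEEproof}

\section{The Example RACs}\label{app:ex}
Let $H_m(q)$ be the entropy of a sum of $m$ independent $\mathrm{Bernoulli}(q_j)$ variables. Hillion and Johnson \cite[Th.~1.2]{hj} prove that $H_m$ is concave on $[0,1]^m$. Since $H_m(q)=H_m(\mathbf 1-q)$, its gradient vanishes at $\frac12\mathbf 1$. We compute its Hessian there.

Let $b_y=\binom my2^{-m}$. The derivative with respect to $q_j$ of the probability of $y$ is $b_y(4y-2m)/m$, and $\sum_yb_y(4y-2m)^2/m^2=4/m$. For $m\ge2$, the Hessian is therefore $-\frac4m\mathbf{11}^{\mathsf T}+\nu(\mathbf{11}^{\mathsf T}-\mathsf I)$, where, with $N\sim\mathrm{Binom}(m-2,\frac12)$,
\begin{align*}
0<\nu=\E\log\frac{b_{N+1}^2}{b_Nb_{N+2}}=2\,\E\log\Big(1+\frac1{N+1}\Big)<2\,\E\frac1{N+1}<\frac4{m-1}.
\end{align*}
Its eigenvalues, $-\nu$ and $-4+(m-1)\nu$, are negative. For $m=1$, the second derivative is $-4$. Together with concavity, this gives $H_m(q)\le H_m(\frac12\mathbf 1)-c\|q-\frac12\mathbf 1\|^2$ on $[0,1]^m$.

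In Example~\ref{ex:1}, $J_k=(1-\delta)H_k$, so \eqref{eq:opt} holds. The statistic that equals $0$ on an erasure and $Y_k/(1-\delta)$ otherwise is unbiased for the number of ones, which gives \eqref{eq:type}. The information density is $0$ on an erasure and $\log(2^k/\binom k{Y_k})>0$ otherwise. Hence \eqref{eq:noise} holds, and the channel is singular.

In Example~\ref{ex:2}, $J_k=H_{k+r}(q_1,\dots,q_k,\frac12,\dots,\frac12)-H(Z)$, so \eqref{eq:opt} holds. The statistic $Y_k-r/2$ gives \eqref{eq:type}. For the all-zero input, the information densities at outputs $0$ and $1$ differ by $\log\frac{k+r}r$, which gives \eqref{eq:noise}. Input sums $0$ and $1$ produce output $1$ with the distinct positive probabilities $r2^{-r}$ and $2^{-r}$, so the channel is nonsingular.

\end{document}
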